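\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\Vo}{V^{\circ}}
\newcommand{\one}{\mathbf 1}

\title{The impatient ants process finds shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ants walk one after the other on a finite undirected graph, from a nest $N$ towards a source of food $F$, choosing edges with probability proportional to their weights. An ant that reaches $F$ adds to the weight of each edge the number of times it has crossed it. We assume that the ants are impatient: before each step, an ant gives up with probability $1-\lambda$, in which case it reinforces nothing.

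We prove three results. (1) For every $\lambda\in(0,1)$, and on every finite graph in which $N$ and $F$ are not adjacent, the ants find the shortest paths: the normalised weights converge almost surely, and the limit is positive exactly on the edges of the geodesics from $N$ to $F$. (2) The weights of the other edges grow polynomially, with deterministic exponents which we identify. (3) If $\lambda=1$, no edge is discarded. An arbitrarily small impatience thus gives, on general graphs, the behaviour that Kious, Mailler and Schapira were looking for in their ant processes. The proof rests on a discrete eikonal equation satisfied at equilibrium, and on a lexicographic family of Lyapunov functions, one for each order of magnitude of the weights.
\end{abstract}

\section{Introduction and main results}

{\bf Context:}
Can random walkers compute shortest paths when all they share is the amount of pheromone lying on each edge? This question comes from biology (see~\cite[Chapter~1]{DS}), and Kious, Mailler and Schapira~\cite{KMS1} turned it into a family of reinforced processes. Successive ants perform weighted random walks on an undirected graph, from a node $N$ to a node $F$, and each of them increases the weights of some of the edges it has used. The goal set in~\cite{KMS1} is to show that, on any finite graph, the normalised weights converge to a limit carried by the geodesics from $N$ to $F$. The literature contains the following results.
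\begin{itemize}
\item If each ant reinforces a loop-erasure of its trajectory, the ants find the shortest paths on series-parallel graphs~\cite{KMS1} and, by a recent result of Armfield and Mailler~\cite{AM}, on simple graphs in which $N$ and $F$ are at distance two. See~\cite{MV} for a version with two nests.
\item If each ant reinforces a shortest path inside its trace, the ants find the shortest paths on the five-edge lozenge~\cite{KMS1}.
\item If each ant reinforces its whole trace, the ants fail, already on two parallel paths~\cite{KMS2}.
\end{itemize}
The positive results thus need both a special graph and ants that prune their trajectories.

\medskip
{\bf Main contribution:}
We show that neither is needed if the ants are impatient. In our model, an ant that finds the food retraces all of its steps, and deposits one unit of pheromone at each of them. This is the trace rule of~\cite{KMS2} with crossings counted with multiplicity, a variant proposed in~\cite[Section~1.3]{KMS1}. The new ingredient is that, before each step of its search, an ant gives up with a fixed probability $1-\lambda$.

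We prove that, {\it for every $\lambda<1$, the ants find the shortest paths on every finite graph} in which $N$ and $F$ are not adjacent (Theorem~\ref{th:main}). The conclusion is the one conjectured in~\cite{KMS1} for the loop-erased rule: the weights converge, all geodesics survive, and nothing else does. We also compute the growth exponent of each edge (Theorem~\ref{th:exp}). For $\lambda=1$, which is the case proposed in~\cite{KMS1}, we show that no selection takes place (Theorem~\ref{th:patient}).

The reason behind Theorem~\ref{th:main} is the following. Away from $N$ and $F$, the weight of an edge $\{x,y\}$ grows at rate $\lambda s(x)s(y)\cosh(\theta(y)-\theta(x))$. Here $s(x)^2$ is the growth rate of the total weight around $x$, and $\theta$ is a potential that increases along the mean flow of successful ants. Since an edge cannot outgrow its endpoints, constant growth rates must satisfy
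\[|\theta(y)-\theta(x)|\leq \arcosh(1/\lambda),\]
with equality on the edges that survive. This eikonal equation forces the surviving paths to be geodesics.

\medskip
{\bf Discussion:}
Convergence to shortest paths on general graphs is known for models of two other kinds. The first is the deterministic Physarum dynamics, analysed by Ito, Johansson, Nakagaki and Tero~\cite{IJNT} and by Bonifaci, Mehlhorn and Varma~\cite{BMV}. There, an edge is reinforced by the {\it net} current through it, and~\cite{IJNT} suggests that a random version should likewise use net traffic rather than total traffic. Our ants use the total traffic. The second is the model of Figueiredo and Garetto~\cite{FG}, in which rewards decrease with the length of the trip. Impatience is an instance of this idea, which is also classical in ant colony optimisation~\cite{DS}. In~\cite{FG}, however, the weights are carried by directed edges, so that each node learns its own routing rule. Here, as in~\cite{KMS1,KMS2}, pheromone has no direction: the walk is reversible and keeps backtracking forever. We are not aware of an earlier random walk model with undirected, non-decreasing weights that is proved to find shortest paths on general graphs. Our results are specific to the present rule, and do not decide the conjectures made in~\cite{KMS1,KMS2} for other rules.

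Like~\cite{KMS2}, we compare the process with an ODE. The difficulty is that every long path is an equilibrium, and whether a shortcut can invade it depends on ratios of weights that are all negligible compared to $n$. We therefore work on a compact space that records all the ratios of weights. We construct one Lyapunov function for each order of magnitude, and compare them lexicographically. The final step of this argument is modelled on Conley's theory of attractors (see~\cite{Conley,Benaim}). Logarithmic martingales such as those of Section~\ref{sec:ode} are standard for reinforced walks (see, e.g.,~\cite{Tarres}), and the description of growth rates path by path has an analogue in~\cite{IJNT,BMV}.

\subsection{Definition of the model and main results}

Let $\mathcal G=(V,E)$ be a finite connected undirected graph with two distinct nodes $N$ and $F$. Multiple edges are allowed, but loops are not. We set $\Vo=V\setminus\{F\}$, and call {\it inner} the nodes other than $N$ and $F$. We assume that $\mathcal G$ remains connected when $F$ is removed. This is no restriction, since no ant visits the other components.

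Fix $\lambda\in(0,1]$. We define the weights ${\bf W}(n)=(W_e(n))_{e\in E}$ as follows.
\begin{itemize}
\item Initially, $W_e(0)=1$ for all $e\in E$.
\item Given ${\bf W}(n)$, independent ants leave $N$ one after the other. Before each step, an ant gives up with probability $1-\lambda$. Otherwise, it crosses an adjacent edge $e$ chosen with probability proportional to $W_e(n)$. The ant is {\it successful} if it reaches $F$, where it stops.
\item Let $M_e(n+1)$ be the number of times the first successful ant among these has crossed $e$, in either direction. We set $W_e(n+1)=W_e(n)+M_e(n+1)$.
\end{itemize}
Thus $n$ counts the successful ants. We let $d$ be the graph distance between $N$ and $F$, and $\Gamma$ the set of edges that lie on at least one geodesic from $N$ to $F$.

\begin{theorem}\label{th:main}
Assume that $\lambda<1$ and $d\geq2$. Almost surely, for all $e\in E$,
\[\frac{W_e(n)}n\to\chi_e,\qquad\text{where $\chi_e>0$ if and only if $e\in\Gamma$.}\]
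Moreover, there is a (possibly random) unit flow $\varphi$ from $N$ to $F$ along the geodesics such that, for $e\in\Gamma$,
\[\chi_e=\frac{\varphi_e}{1-\lambda^2}\ \text{ if }N\in e,\qquad
\chi_e=\varphi_e\ \text{ if }F\in e,\qquad
\chi_e=\frac{\varphi_e}{\sqrt{1-\lambda^2}}\ \text{ otherwise.}\]
\end{theorem}

In particular, the probability that an ant crosses an edge outside $\Gamma$ tends to zero. Our second result says how fast each edge is abandoned. We set
\[\kappa=\arcosh(1/\lambda)\qquad\text{and}\qquad p=\tfrac12\lambda^2\,\mathrm e^{-(d-2)\kappa}.\]

\begin{theorem}\label{th:exp}
Assume that $\lambda<1$ and $d\geq2$. There is a unique function $z=(a^*,b^*):V\to\mathbb R^2$, with positive coordinates on $\Vo$, such that
\begin{enumerate}[{\rm(i)}]
\item $z(F)=(0,1)$ and $z(N)=((2-\lambda^2)/p,\,p)$;
\item for every inner node $x$, $z(x)$ is the point of the convex hull of $\{\lambda z(y):y\sim x\}$ that maximises the product of the two coordinates.
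\end{enumerate}
Almost surely, the probability that an ant is successful converges to $p$ and, for every edge $e=\{x,y\}$,
\[\frac{\log W_e(n)}{\log n}\to\alpha_e:=\frac\lambda2\big(a^*(x)b^*(y)+a^*(y)b^*(x)\big).\]
One has $\alpha_e=1$ if $e\in\Gamma$, and $0<\alpha_e<1$ otherwise.
\end{theorem}

Condition (ii) is Nash's bargaining solution~\cite{Nash}. It gives for example $\alpha_e=\lambda$ for the middle edge of the lozenge, and $\alpha_e=\lambda^2$ for a pendant edge attached to an inner node of a geodesic. Both exponents tend to $1$ as $\lambda\to1$, and selection indeed disappears when the ants never give up:

\begin{theorem}\label{th:patient}
Assume that $\lambda=1$. Almost surely, $W_e(n)/n^2$ converges to a positive finite limit for every edge $e$ that does not contain $F$, and so does $W_e(n)/n$ for every edge that contains $F$.
\end{theorem}

For completeness, we also treat the case of adjacent $N$ and $F$. The ants then reach the food by a direct edge but, if they are patient enough, they first go back and forth around the nest.

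\begin{proposition}\label{prop:one}
Assume that $\lambda<1$ and $d=1$. Almost surely, $W_e(n)/n\to0$ for every edge that does not contain $N$. If $N$ has an inner neighbour, then the total weight of the edges from $N$ to inner nodes, divided by $n$, converges almost surely to $\max(2\lambda^2-1,0)/(1-\lambda^2)$.
\end{proposition}

\noindent{\bf Notation:} We write $\mathbb P_n$ and $\mathbb E_n$ for probability and expectation given ${\bf W}(0),\dots,{\bf W}(n)$. For a function $u$ and a set $A$, we write $u(A)$ for the sum of $u$ over $A$. Constants in almost sure estimates may be random. We assume that $\lambda<1$ everywhere except in Section~\ref{sec:patient}.

\section{Preliminaries}

\subsection{The mean reinforcement}

Fix weights $w\in(0,\infty)^E$. For $x\in V$ and $e\ni x$, we set
\[\pi(x)=\sum_{e\ni x}w_e,\qquad P(x,e)=\frac{w_e}{\pi(x)},\qquad q=\frac{\pi(F)}{\pi(N)},\qquad \hat w=\frac w{\pi(F)},\qquad\hat\pi=\frac\pi{\pi(F)},\]
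and $Pu(x)=\sum_{e=\{x,y\}}P(x,e)u(y)$. Consider an ant started at $x$. Let $b(x)$ be the probability that it reaches $F$, and $G(x,y)\leq1/(1-\lambda)$ its mean number of visits to $y\in\Vo$. We set $a(x)=2qG(x,N)/b(N)$. Then $a(F)=0$, $b(F)=1$, and
\begin{equation}\label{eq:ab}
b=\lambda Pb\qquad\text{and}\qquad a=\lambda Pa+\frac{2q}{b(N)}\one_{\{N\}}\qquad\text{on }\Vo.
\end{equation}

A successful ant is a Markov chain that crosses $e=\{x,y\}$ from $x$ with probability $\lambda P(x,e)b(y)/b(x)$. By reversibility, $\pi(N)G(N,x)=\pi(x)G(x,N)$, so its mean number of visits to $x\in\Vo$ is
\[G(N,x)b(x)/b(N)=\tfrac12\hat\pi(x)a(x)b(x).\]
It thus crosses $e$ from $x$ to $y$ on average $\frac\lambda2\hat w_ea(x)b(y)$ times, and its mean number of crossings of $e$ is $\hat w_e\rho_e$, where
\[\rho_e=\rho_e(w):=\frac\lambda2\big(a(x)b(y)+a(y)b(x)\big).\]
We call $\rho_e$ the growth rate of $e$, and $\sigma(x):=\sum_{e\ni x}P(x,e)\rho_e$ the growth rate of $x$. By~\eqref{eq:ab}, and because a successful ant enters $F$ exactly once,
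\begin{equation}\label{eq:sigma}
\sigma(x)=a(x)b(x)\ \text{ for inner }x,\qquad\sigma(N)=a(N)b(N)-q,\qquad\sigma(F)=1.
\end{equation}

On $\Vo$, we use the coordinates $s=\sqrt{ab}$ and $\theta=\frac12\log(b/a)$, and we set $\theta(F)=+\infty$. For $e=\{x,y\}$ with $x\neq F$,
\begin{equation}\label{eq:cosh}
\rho_e=\lambda s(x)s(y)\cosh(\theta(y)-\theta(x))\ \text{ if }y\neq F,\qquad \rho_e=\frac\lambda2s(x)\mathrm e^{-\theta(x)}\ \text{ if }y=F.
\end{equation}
Consequently, the inequality $\rho_e\leq s(x)^2$ is equivalent to
\begin{equation}\label{eq:sat}
|\theta(y)-\theta(x)|\leq\arcosh\frac{s(x)}{\lambda s(y)}\ \text{ if }y\neq F,\qquad\theta(x)\geq\log\frac\lambda{2s(x)}\ \text{ if }y=F,
\end{equation}
with the same equality cases. The first inequality includes the requirement $s(x)\geq\lambda s(y)$.

The mean net number of crossings of $e$ from $x$ to $y$ is $\hat w_e\rho_e\tanh(\theta(y)-\theta(x))$. We call it the {\it flux}. It is a unit flow from $N$ to $F$, directed towards increasing values of $\theta$. In particular,
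\begin{equation}\label{eq:flux}
\sum_{e=\{x,y\}}P(x,e)\rho_e\tanh(\theta(y)-\theta(x))=0\qquad\text{for inner }x.
\end{equation}

\begin{lemma}\label{lem:L}
Let $\mathcal L=\log b(N)-\frac12\log q$. For all $e=\{x,y\}$,
\[\frac{\partial\mathcal L}{\partial\log w_e}=\hat w_e\Big(\rho_e-\frac{\sigma(x)+\sigma(y)}2\Big),\quad\text{and thus}\quad
\sum_{e\in E}\rho_e\frac{\partial\mathcal L}{\partial\log w_e}=\mathcal D:=\frac12\sum_{x\in V}\sum_{e\ni x}\hat w_e(\rho_e-\sigma(x))^2.\]
\end{lemma}

\begin{proof}
Write $b(N)$ as the sum, over successful trajectories, of the product of the factors $\lambda w_e/\pi(x)$ of their steps, and differentiate term by term. The derivative of $\log b(N)$ in $\log w_e$ is then the mean number of crossings of $e$ by a successful ant, minus, for each endpoint $x\neq F$ of $e$, $P(x,e)$ times its mean number of visits to $x$. This equals $\hat w_e(\rho_e-\frac12a(x)b(x)-\frac12a(y)b(y))$. The derivative of $-\frac12\log q$ is $\frac12\hat w_e(q\one_{N\in e}-\one_{F\in e})$, and~\eqref{eq:sigma} gives the first formula. The second follows because $\sum_{e\ni x}w_e(\rho_e-\sigma(x))=0$ for all $x$.
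\end{proof}

\subsection{A priori bounds on the weights}

For $D\subseteq V\setminus\{N\}$, let $\partial D$ be the set of edges that join $D$ to $\Vo\setminus D$. It is non-empty whenever $D$ is. For $c\in(0,1)$, we define
\[\mathcal W_c=\big\{w\in(0,\infty)^E:\ \pi(F)\geq c\,\pi(V),\ \text{ and }\ w(\partial D)\geq c\,\pi(D)\text{ for all }D\subseteq V\setminus\{N\}\big\}.\]

\begin{lemma}\label{lem:cheeger}
There is a deterministic constant $C$ such that $\mathbb E_n[M_e(n+1)^2]\leq C\,\mathbb P_n(M_e(n+1)\geq1)$ for all $e$ and $n$. Moreover, almost surely, there exists $c>0$ such that ${\bf W}(n)\in\mathcal W_c$ for all $n$.
\end{lemma}

\begin{proof}
Conditioning on success does not change the diagonal of the Green function. Hence, whatever the weights and the starting point, a successful ant makes on average at most $|V|/(1-\lambda)$ steps. By the Markov property, the second moment of its number of steps is also uniformly bounded. Applying this after the first crossing of $e$ gives the first claim.

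Fix a non-empty $D\subseteq V\setminus\{N\}$. For the $k$-th successful ant that visits $D$, let $S_k$ be its number of steps from the one that first enters $D$ onwards, with $S_k=0$ if there is no such ant. The conditional second moments of the $S_k$'s are bounded, so $S_1+\dots+S_m=O(m)$ almost surely, by the law of large numbers for martingales. After $m$ such ants, $\pi(D)$ has increased by at most $2(S_1+\dots+S_m)$, whereas $w(\partial D)\geq m+1$. The same argument applied to all successful ants gives $\pi(V)=O(n)$, whereas $\pi(F)\geq n+1$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
On $\mathcal W_c$, the following hold with constants that depend only on $c$, $\lambda$ and $\mathcal G$.
\begin{enumerate}[{\rm(i)}]
\item Each $x\in\Vo$ is joined to $F$ by a path of at most $2|V|$ edges, all of weight at least a positive constant times $\pi(x)$.
\item The numbers $q$, $\rho_e$ for $e\in E$, and $a(x)$, $b(x)$ for $x\in\Vo$, are bounded away from zero and infinity.
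\item The functions $a$, $b$ and $\rho$ are Lipschitz functions of $(P,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a step from $x$ along $e$ {\it likely} if $P(x,e)\geq\eta:=c^2/|E|$. Let $D$ be the set of nodes that can be reached from $x\in\Vo$ by likely steps inside $\Vo$. If $N\notin D$, then $w(\partial D)<c^2\pi(D)$, which is impossible. Next, let $D'$ be the set of nodes that cannot be reached from $N$ by likely steps. If $F\in D'$, then $w(\partial D')<c^2\pi(V)\leq c\,\pi(D')$, which is also impossible.

One can therefore go from $x$ to $N$, and then to $F$, by likely steps. The $k$-th edge of this path has weight at least $\eta^k\pi(x)$, which proves (i). We also get that $G(x,N)$ and $b(x)$ are at least $(\lambda\eta)^{2|V|}$. Taking $D=V\setminus\{N\}$ in the definition of $\mathcal W_c$ shows that $c\leq q\leq1/c$, and (ii) follows. Finally, $b$ and $G$ are obtained by inverting $I-\lambda P$ on $\Vo$, and the inverse has norm at most $1/(1-\lambda)$ for the supremum norm. Together with (ii), this gives (iii).
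\end{proof}

\subsection{The process seen as a perturbed ODE}\label{sec:ode}

At time $n$, we have $\pi(F)=n+n_0$, where $n_0$ is the degree of $F$. We set $t_n=\sum_{k<n}1/(k+n_0)$, so that $t_n-\log n$ converges.

\begin{proposition}\label{prop:ode}
Almost surely, there exist $c,\varepsilon>0$ and a continuous, piecewise $C^1$ curve $(w(t))_{t\geq0}$ in $\mathcal W_c$ such that, for all $e\in E$, $W_e(n)/w_e(t_n)\to1$ and
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\log w_e(t)=\rho_e(w(t))+O(\mathrm e^{-\varepsilon t}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $e$ and let $Y_k=M_e(k+1)/W_e(k)$, so that $\mathbb E_k[Y_k]=\rho_e({\bf W}(k))/(k+n_0)$. Define
\[\zeta_e(n):=\log W_e(n)-\sum_{k<n}\mathbb E_k[Y_k]=\sum_{k<n}(Y_k-\mathbb E_k[Y_k])+\sum_{k<n}(\log(1+Y_k)-Y_k).\]
By Lemma~\ref{lem:cheeger},
\[\sum_k\mathbb E[Y_k^2]\leq C\,\mathbb E\Big[\sum_k\frac{\one\{M_e(k+1)\geq1\}}{W_e(k)^2}\Big]\leq C\sum_{m\geq1}\frac1{m^2}<\infty.\]
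Since $|\log(1+y)-y|\leq y^2$ for $y\geq0$, both series above converge almost surely, and $\zeta_e(n)$ has a limit $\zeta_e(\infty)$.

By Lemmas~\ref{lem:cheeger} and~\ref{lem:elliptic}(ii), it follows that $W_e(n)$ is eventually larger than a positive power of $n$. As $\mathbb E_k[Y_k^2]\leq C\,\mathbb E_k[Y_k]/W_e(k)$, there is almost surely a rational $\varepsilon\in(0,1)$ such that $\sum_kk^{2\varepsilon}\mathbb E_k[Y_k^2]<\infty$ for all edges. For fixed $\varepsilon$, the series $\sum_kk^\varepsilon(Y_k-\mathbb E_k[Y_k])$ and $\sum_kk^\varepsilon Y_k^2$ converge almost surely on this event. Abel summation then gives $\zeta_e(n)-\zeta_e(\infty)=O(n^{-\varepsilon})$.

Let $n(u)=n$ for $t_n\leq u<t_{n+1}$, and define $\log w_e(t)=\zeta_e(\infty)+\int_0^t\rho_e({\bf W}(n(u)))\,\mathrm du$. Then $\log w_e(t)-\log W_e(n(t))=O(\mathrm e^{-\varepsilon t})$. Hence $w(t)$ stays in $\mathcal W_c$, for a smaller $c$, and~\eqref{eq:ode} follows from Lemma~\ref{lem:elliptic}(iii).
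\end{proof}

We fix such a curve until the end of Section~\ref{sec:main}. The arguments up to there are deterministic.

\section{Convergence of the growth rates}\label{sec:rates}

We show in this section that $a$ and $b$ converge along the curve (Proposition~\ref{prop:conv}). We first embed the curve in a compact space. We then prove that $(a,b)$ takes finitely many values at equilibria, and that one can only move from an equilibrium to a lexicographically larger one.

\subsection{A compact space that records all orders of magnitude}

We represent $w\in\mathcal W_c$ by the point $\xi=(\xi_{ef})_{e,f\in E}$ with $\xi_{ef}=w_e/(w_e+w_f)$, and let $\mathcal X\subseteq[0,1]^{E\times E}$ be the closure of the set of these points. A point $\xi\in\mathcal X$ is described by an ordered partition of $E$ into {\it blocks} $E_1,E_2,\dots$, together with positive weights on each block, defined up to one multiplicative constant per block. The edge $e$ is in an earlier block than $f$ if and only if $\xi_{ef}=1$.

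We let $V_i$ be the set of nodes that are incident to $E_i$ but to no earlier block, and $K_i=V_1\cup\dots\cup V_i$. Since $\pi(N)$ and $\pi(F)$ are comparable to $\pi(V)$ on $\mathcal W_c$, we have $N,F\in V_1$.

The functions $P$ and $q$ extend continuously to $\mathcal X$. By Lemma~\ref{lem:elliptic}, so do $a$, $b$, $\rho$, $\sigma$ and $\mathcal L$, and~\eqref{eq:ab}--\eqref{eq:flux} remain true. For $x\in V_i$, the law $P(x,\cdot)$ is proportional to the weights of the edges of $E_i$ at $x$. The set $K_i$ is thus stable under $P$, and the restrictions of $a$ and $b$ to $K_i$ are smooth functions of the weights of the first $i$ blocks.

When we work in the block $E_i$, we compute $\pi$ from the edges of $E_i$ only. Passing to the limit in the definition of $\mathcal W_c$ gives
\begin{equation}\label{eq:block}
w(\partial D\cap E_i)\geq c\,\pi(D)\qquad\text{for all }D\subseteq V_i\setminus\{N\}.
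\end{equation}
Hence $(V_1,E_1)$ is connected and, for $i\geq2$, each node of $V_i$ is joined to $K_{i-1}$ by a path in $E_i$.

Let $\Lambda\subseteq\mathcal X$ be the set of limit points of $w(t)$ as $t\to\infty$. We call {\it orbit} any function $\xi:\mathbb R\to\Lambda$ that is a locally uniform limit in $\mathcal X$ of shifts $w(u_k+\cdot)$, with $u_k\to\infty$. By the Arzel\`a--Ascoli theorem, any such sequence of shifts has a subsequence that converges to an orbit. The same holds for any sequence of shifts of an orbit. By~\eqref{eq:ode}, orbits satisfy
\begin{equation}\label{eq:orbit}
\dot\xi_{ef}=\xi_{ef}(1-\xi_{ef})(\rho_e-\rho_f).
\end{equation}
The blocks therefore do not change along an orbit, and their weights can be normalised so that $\dot w_e=w_e\rho_e$.

We call $\xi\in\mathcal X$ an {\it equilibrium} if the right-hand side of~\eqref{eq:orbit} vanishes for all $e,f$, that is, if $\rho$ is constant on each block. Equilibria form a closed set. For fixed blocks, the equation is smooth, so an orbit that passes through an equilibrium is constant.

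\subsection{The equilibria}

We set $\kappa_0=\log(\sqrt{2-\lambda^2}/\lambda)>0$, so that $\lambda\sqrt{2-\lambda^2}\cosh\kappa_0=1$ and $\tanh\kappa_0=1-\lambda^2$.

\begin{lemma}\label{lem:top}
At an equilibrium, $\rho=1$ on $E_1$, $s=1$ at the inner nodes of $V_1$, and one of the following holds.
\begin{enumerate}[{\rm(A)}]
\item No edge of $E_1$ joins $N$ to $F$. Then $s(N)^2=2-\lambda^2$, $q=1-\lambda^2$ and $\theta(N)<\log(\lambda/2)$. For inner nodes $x,y$, the edges $\{N,x\}$, $\{x,y\}$ and $\{x,F\}$ of $E_1$ satisfy, respectively,
\[\theta(x)-\theta(N)=\kappa_0,\qquad|\theta(y)-\theta(x)|=\kappa,\qquad\theta(x)=\log(\lambda/2).\]
\item Some edge of $E_1$ joins $N$ to $F$. Then all edges of $E_1$ contain $N$, and $\theta=\log(\lambda s(N)/2)$ on $V_1\setminus\{F\}$. Moreover, $s(N)^2=1+q$, and either $q=1$ or $q=\lambda^{-2}-1<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma(F)=1$, we have $\rho=1$ on $E_1$. By~\eqref{eq:sigma}, $s=1$ at the inner nodes of $V_1$, and $s(N)^2=1+q$. In both cases,~\eqref{eq:cosh} gives the identities stated in (A) for the edges $\{x,y\}$ and $\{x,F\}$. The flux on $(V_1,E_1)$ has no directed cycle, so it decomposes into paths from $N$ to $F$ along which $\theta$ increases.

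In case (A), any one of these paths shows that $\theta(N)<\log(\lambda/2)$. By~\eqref{eq:cosh}, $|\theta(x)-\theta(N)|$ is the same for all edges $\{N,x\}\in E_1$. Some flux leaves $N$ and none enters it, so $\theta(x)$, and thus $b(x)$, is the same for all these edges. Then $b(N)=\lambda b(x)$ by~\eqref{eq:ab}, and the equation $\rho_{\{N,x\}}=1$ reads $s(N)^2+\lambda^2=2$. Finally, $\theta(x)-\theta(N)=\log(s(N)b(x)/b(N))=\kappa_0$.

In case (B),~\eqref{eq:cosh} gives $\theta(N)=\log(\lambda s(N)/2)>\log(\lambda/2)$. No path of the decomposition can then enter $F$ from an inner node, so only the edges $\{N,F\}$ carry flux. Any other edge of $E_1$ must therefore be of the form $\{N,x\}$ with $\theta(x)=\theta(N)$. If there is no such edge, then $q=1$. If there is one, then $q<1$, and $\lambda s(N)=1$ by~\eqref{eq:cosh}.
\end{proof}

\begin{lemma}\label{lem:finite}
The pair of functions $(a,b)$ takes finitely many values on the set of equilibria.
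\end{lemma}

\begin{proof}
We may fix the blocks. By Lemma~\ref{lem:top}, there are finitely many possibilities on $K_1$. Let $i\geq2$ be such that $V_i\neq\emptyset$, and assume that $(a,b)$ is given on $K_{i-1}$. Write $r^2$, with $r>0$, for the value of $\rho$ on $E_i$. Then $s=r$ on $V_i$, and~\eqref{eq:sat} is an equality for all $x\in V_i$ and all edges of $E_i$ at $x$. Each node of $V_i$ is joined to $K_{i-1}$ in $E_i$, so each value of $r$ leaves finitely many possibilities for $\theta$ on $V_i$.

It remains to show that $r$ lies in a finite set. Take an edge of $E_i$ from $V_i$ to some $y\in K_{i-1}$. If $\theta$ takes the same value at its two ends, then $r=\lambda s(y)$. Otherwise, by~\eqref{eq:flux}, this edge extends to a path $y_0,x_1,\dots,x_m,y_1$ in $E_i$ along which $\theta$ increases strictly, with $m\geq1$, $x_k\in V_i$ and $y_0,y_1\in K_{i-1}$. Computing $\theta(x_m)$ from both ends of this path, we get
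\[\theta(y_0)+\arcosh\frac r{\lambda s(y_0)}+(m-1)\kappa=
\begin{cases}\theta(y_1)-\arcosh\frac r{\lambda s(y_1)}&\text{ if }y_1\neq F,\\[2pt]
\log\frac\lambda{2r}&\text{ if }y_1=F.\end{cases}\]
The left-hand side is increasing in $r$ and the right-hand side is decreasing. So $r$ is determined by $(y_0,y_1,m)$.
\end{proof}

We define the {\it value} of an equilibrium as the vector $(\mathcal L,\rho_{e_1},\dots,\rho_{e_{|E|}})$, where the edges are listed block after block. The order inside a block is irrelevant. We compare values lexicographically. By Lemma~\ref{lem:finite}, and since $q=a(N)b(N)-1$ at equilibria, there are finitely many values.

The value is continuous on the set of equilibria. Indeed, if a sequence of equilibria converges, then along a subsequence the same list of the edges satisfies $\xi_{e_ke_{k+1}}\geq1/2$ for all $k$, and this list can also be used at the limit.

\subsection{One Lyapunov function for each block}

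We say that a block is {\it frozen} along an orbit if the ratios of its weights are constant in time. We set $H_1=\mathcal L$. For $i\geq2$ and $e\in E_i$, we let $k_e\in\{0,1,2\}$ be the number of endpoints of $e$ in $K_{i-1}$, and we set
\[B_i=\sum_{e\in E_i}k_ew_e\qquad\text{and}\qquad H_i=\frac1{B_i}\sum_{e\in E_i}k_ew_e\rho_e.\]
We have $2w(E_i)=B_i+\pi(V_i)$, and $B_i\geq c\,\pi(V_i)$ by~\eqref{eq:block}. Hence
\begin{equation}\label{eq:B}
B_i\geq c\,w(E_i).
\end{equation}

\begin{lemma}\label{lem:H}
Consider an orbit along which $E_1,\dots,E_{i-1}$ are frozen. Then $H_i$ is non-decreasing. If $H_i$ is constant, then $E_i$ is frozen and, when $i\geq2$, $\rho=H_i$ on $E_i$.
\end{lemma}

\begin{proof}
For $i=1$, we apply Lemma~\ref{lem:L} to the connected graph $(V_1,E_1)$. It gives $\dot H_1\geq0$, with equality only if $\rho$ is constant on $E_1$.

Let $i\geq2$. Then $a$ and $b$ are constant in time on $K_{i-1}$. In what follows, all sums over edges are restricted to $E_i$. By~\eqref{eq:sigma},
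\[\dot B_i=2\sum_ew_e\rho_e-\sum_{x\in V_i}\pi(x)\sigma(x)
=\lambda\sum_{e=\{x,y\}}w_e\big(a(x)b(y)+a(y)b(x)\big)-\sum_{x\in V_i}\pi(x)a(x)b(x).\]
By~\eqref{eq:ab}, the partial derivatives of the last expression with respect to $a(x)$ and $b(x)$ vanish for $x\in V_i$. To differentiate it in time, we thus only need to differentiate the weights:
\[\ddot B_i=2\sum_ew_e\rho_e^2-\sum_{x\in V_i}\pi(x)\sigma(x)^2=\sum_ek_ew_e\rho_e^2+\sum_{x\in V_i}\sum_{e\ni x}w_e(\rho_e-\sigma(x))^2.\]
Since $H_i=\dot B_i/B_i$, we obtain
\[B_i\dot H_i=\sum_ek_ew_e(\rho_e-H_i)^2+\sum_{x\in V_i}\sum_{e\ni x}w_e(\rho_e-\sigma(x))^2\geq0.\]
If this vanishes, then $\rho=H_i$ on $E_i$, because each node of $V_i$ is joined to $K_{i-1}$ in $E_i$.
\end{proof}

\begin{lemma}\label{lem:lex}
For any non-constant orbit $\xi$, there are equilibria $\xi^-$ and $\xi^+$, which are limit points of $\xi(t)$ as $t\to-\infty$ and $t\to+\infty$ respectively, such that the value of $\xi^+$ is strictly larger than that of $\xi^-$.
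\end{lemma}

\begin{proof}
Let $E_i$ be the first block that is not frozen. By Lemma~\ref{lem:H}, the bounded function $H_i$ has limits $H^-<H^+$ at $-\infty$ and $+\infty$.

Let $\xi'$ be an orbit obtained as a limit of shifts $\xi(u_k+\cdot)$, with $u_k\to+\infty$. Its first $i-1$ blocks are those of $\xi$, with the same weights. Its $i$-th block $E_i'$ consists of the edges of $E_i$ whose share of $w(E_i)$ does not vanish in the limit. By~\eqref{eq:B} if $i\geq2$, and by continuity of $\mathcal L$ if $i=1$, the function $H_i$ of $\xi'$ is the limit of the shifts of the function $H_i$ of $\xi$. It is thus constant and equal to $H^+$. By Lemma~\ref{lem:H}, $E_i'$ is frozen along $\xi'$ and, if $i\geq2$, $\rho=H^+$ on $E_i'$.

If $\xi'$ is not constant, we repeat this operation. Each repetition keeps the initial frozen blocks and adds one more. We therefore end at an equilibrium $\xi^+$, which is a limit point of $\xi$ at $+\infty$, and whose first $i$ blocks and their weights are those of $\xi'$. We construct $\xi^-$ in the same way, with $u_k\to-\infty$.

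If $i=1$, the first coordinates of the two values are $H^-<H^+$. If $i\geq2$, the two values have the same first $1+|E_1|+\dots+|E_{i-1}|$ coordinates, and the next ones are $H^-<H^+$.
\end{proof}

\begin{proposition}\label{prop:conv}
Every point of $\Lambda$ is an equilibrium, and $(a,b)$ converges along the curve $w(t)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lex}, $\Lambda$ contains equilibria. Let $\mathcal A$ be the set of those with the largest value. It is compact, and at positive distance from the other equilibria of $\Lambda$. Let $\Delta(t)$ be the distance from $w(t)$ to $\mathcal A$ in $\mathcal X$, so that $\liminf\Delta(t)=0$.

Assume that $\limsup\Delta(t)>\delta>0$, where $\delta$ is smaller than the distance from $\mathcal A$ to the other equilibria of $\Lambda$. There are then times $v_k<u_k$ going to infinity such that $\Delta(v_k)\to0$, $\Delta(u_k)=\delta$, and $\Delta\leq\delta$ on $[v_k,u_k]$. Along a subsequence, $w(u_k+\cdot)$ converges to an orbit $\xi$.

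The point $\xi(0)$ is at distance $\delta$ from $\mathcal A$, and hence is not an equilibrium. So $\xi$ is not constant and never meets $\mathcal A$, which forces $u_k-v_k\to\infty$. It follows that $\xi(t)$ is within distance $\delta$ of $\mathcal A$ for all $t\leq0$, and the equilibrium $\xi^-$ of Lemma~\ref{lem:lex} belongs to $\mathcal A$. But then $\xi^+\in\Lambda$ has a larger value, which is a contradiction.

Hence $\Lambda=\mathcal A$. Finally, $(a,b)$ is bounded and continuous along the curve, and has finitely many limit points by Lemma~\ref{lem:finite}. It therefore converges.
\end{proof}

\section{The exponents: proofs of Theorem~\ref{th:exp} and Proposition~\ref{prop:one}}\label{sec:exp}

In this section, $P,q,a,b,s,\theta$ and $\sigma$ are evaluated at a fixed point of $\Lambda$, and we let $\alpha_e>0$ be the value of $\rho_e$ there. By Propositions~\ref{prop:ode} and~\ref{prop:conv},
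\[\alpha_e=\lim_{t\to\infty}\frac{\log w_e(t)}t=\lim_{n\to\infty}\frac{\log W_e(n)}{\log n}.\]
By~\eqref{eq:ode}, the logarithmic derivative of $\pi(x)$ along the curve converges to $\sigma(x)$. Since $w_e\leq\pi(x)\leq\pi(F)/c$ for $x\in e$, we get
\begin{equation}\label{eq:key}
\alpha_e\leq\sigma(x)\leq1\qquad\text{for all }x\in V\text{ and }e\ni x.
\end{equation}
In particular, at every inner node $x$, we have $s(x)\leq1$, and~\eqref{eq:sat} holds for all $e\ni x$.

\begin{proof}[Proof of Theorem~\ref{th:exp}]
We proceed in three steps: {\bf(1)} $\alpha_e=1$ if and only if $e\in\Gamma$; {\bf(2)} $(a,b)$ satisfies (i) and (ii); {\bf(3)} these conditions have at most one solution.

\medskip
{\bf(1)} As $d\geq2$, we are in case (A) of Lemma~\ref{lem:top}, and $s(N)^2=2-\lambda^2$. For inner nodes $x,y$ and edges $\{N,x\}$, $\{x,y\}$ and $\{x,F\}$ of $\mathcal G$, inequality~\eqref{eq:sat} gives, respectively,
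\begin{equation}\label{eq:eik}
|\theta(x)-\theta(N)|\leq\kappa_0,\qquad|\theta(y)-\theta(x)|\leq\kappa,\qquad\theta(x)\geq\log(\lambda/2).
\end{equation}
For the second one, we apply~\eqref{eq:sat} at the endpoint where $s$ is smaller. Each of these is an equality if $\alpha_e=1$. Conversely, equality in the first or the third implies $s(x)=\alpha_e=1$, and equality in the second implies $s(x)^2=s(y)^2=\alpha_e$. Summing~\eqref{eq:eik} along a self-avoiding path of length $k$ from $N$ to $F$, we find
\begin{equation}\label{eq:length}
\log(\lambda/2)-\theta(N)\leq\kappa_0+(k-2)\kappa.
\end{equation}

Call an edge {\it full} if $\alpha_e=1$. The edges of $E_1$ are full, and $\theta$ takes different values at the two ends of a full edge. Let $x$ be an inner endpoint of a full edge. Then $\sigma(x)=1$ by~\eqref{eq:key}, so all edges charged by $P(x,\cdot)$ are full. By~\eqref{eq:flux}, $\theta$ increases along one of them and decreases along another.

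Any full edge thus extends to a path of full edges along which $\theta$ increases strictly, and whose two ends are not inner. This path goes from $N$ to $F$, and~\eqref{eq:length} is an equality for it. Since~\eqref{eq:length} also holds with $k=d$, the path is a geodesic, and
\begin{equation}\label{eq:thetaN}
\log(\lambda/2)-\theta(N)=\kappa_0+(d-2)\kappa.
\end{equation}
Conversely,~\eqref{eq:thetaN} implies that, along any geodesic, $\theta$ increases and all the inequalities~\eqref{eq:eik} are equalities. By the equality cases, $s=1$ at the inner nodes of the geodesic, and all its edges are full.

\medskip
{\bf(2)} By~\eqref{eq:thetaN}, $b(N)=s(N)\mathrm e^{\theta(N)}=p$. This gives (i), as well as the limit of the probability of success. At an inner node $x$, the point $(a(x),b(x))$ lies in the convex hull of (ii), by~\eqref{eq:ab}. By concavity of $(u,v)\mapsto\log u+\log v$, it maximises the product there if and only if
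\[\frac{\lambda a(y)}{a(x)}+\frac{\lambda b(y)}{b(x)}\leq2\qquad\text{for all }y\sim x.\]
This reads $\alpha_e\leq s(x)^2$ for all $e\ni x$, which holds by~\eqref{eq:key}.

\medskip
{\bf(3)} For any solution of (i) and (ii), define $s$, $\theta$ and $\alpha$ by the same formulas. As in step (2), inequality~\eqref{eq:sat} holds at each inner node $x$. We call an edge {\it tight at $x$} if it gives equality. In a representation of $z(x)$ as a convex combination of the points $\lambda z(y)$, only tight edges have positive coefficients, and these coefficients satisfy~\eqref{eq:flux} with $\alpha$ in place of $\rho$.

Assume that two solutions $(s,\theta)$ and $(s',\theta')$ differ exactly on a non-empty set $D$ of inner nodes. Let $r=\max_D\max(s,s')$. By symmetry, we may assume that $D_r=\{x\in D:s(x)=r\}$ is non-empty. If $\{x,y\}$ is tight at $x\in D_r$ and $y$ is inner, then $s(y)\geq r$. So the edges that are tight at $x\in D_r$ lead to $D_r$ or to $V\setminus D$.

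Suppose that such an edge satisfies $\theta(y)=\theta(x)$. Then $s(y)=r/\lambda>r$, so $y\notin D$. Inequality~\eqref{eq:sat} for the second solution gives $\cosh(\theta'(x)-\theta(y))\leq s'(x)/r\leq1$, which contradicts $x\in D$.

By~\eqref{eq:flux}, there is therefore a path $y_0,x_1,\dots,x_m,y_1$ along which $\theta$ increases strictly, with $m\geq1$, $x_k\in D_r$, $y_0,y_1\notin D$, and $\alpha_e=r^2$ on all its edges. Since $s'\leq r$ on $D$, comparing~\eqref{eq:sat} for the two solutions yields
\[\theta'(x_1)\leq\theta(x_1),\qquad\theta'(x_{k+1})-\theta'(x_k)\leq\kappa=\theta(x_{k+1})-\theta(x_k),\qquad\theta'(x_m)\geq\theta(x_m).\]
These must all be equalities. Equality in the first one also requires $s'(x_1)=r$, which contradicts $x_1\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $e=\{N,F\}$. In case (A) of Lemma~\ref{lem:top}, we would have $\alpha_e=\frac\lambda2s(N)\mathrm e^{-\theta(N)}>1$, contrary to~\eqref{eq:key}. All points of $\Lambda$ are thus in case (B), which proves the first claim. It also shows that the normalised total weight of the edges from $N$ to inner nodes converges to $1/q-1$. If $\lambda^2\leq1/2$, the only possibility is $q=1$. If $\lambda^2>1/2$ and $x$ is an inner neighbour of $N$, then~\eqref{eq:sat} gives $\lambda s(N)\leq s(x)\leq1$. This rules out $q=1$, so $q=\lambda^{-2}-1$.
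\end{proof}

\section{Convergence of the weights: proof of Theorem~\ref{th:main}}\label{sec:main}

By Theorem~\ref{th:exp}, $W_e(n)/n\to0$ for $e\notin\Gamma$. For $e\in\Gamma$, we only know so far that $\hat w_e(t)=\mathrm e^{-o(t)}$, and we need a rate of convergence for $\rho_e$. In this section, all quantities are evaluated at $w(t)$, for $t$ large, and stars denote their limits. The main point is the inequality
\begin{equation}\label{eq:PL}
|\mathcal L-\mathcal L^*|=O(\mathcal D),
\end{equation}
with $\mathcal D$ as in Lemma~\ref{lem:L}. We prove it in steps (1) to (3), and conclude in step (4).

\medskip
{\bf(1)} We first control the growth rates and $q$. For $e=\{x,y\}$, let $\delta_e=|\rho_e-1|+|\sigma(x)-1|+|\sigma(y)-1|$. By definition of $\mathcal D$, we have $\hat w_e(\sigma(x)-\sigma(y))^2\leq4\mathcal D$. Summing the increments of $\sigma$ along the path of Lemma~\ref{lem:elliptic}(i), and using $\sigma(F)=1$, we get
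\begin{equation}\label{eq:poincare}
\hat\pi(x)(\sigma(x)-1)^2=O(\mathcal D)\quad(x\in V),\qquad\text{and thus}\qquad\hat w_e\delta_e^2=O(\mathcal D)\quad(e\in E).
\end{equation}
If $e\notin\Gamma$, then $\delta_e$ is bounded away from zero, because $\alpha_e<1$. Hence $\hat w(E\setminus\Gamma)=O(\mathcal D)$.

For $e=\{N,x\}$, let $r_e=\lambda b(x)/b(N)$. By~\eqref{eq:ab} and~\eqref{eq:sigma},
\[\sum_{e\ni N}P(N,e)(r_e-1)=0\qquad\text{and}\qquad2\rho_e=(\sigma(N)+q)r_e+\lambda^2\sigma(x)/r_e.\]
If $e\in\Gamma$, then $r_e\to1$ and, since $q^*=1-\lambda^2$, the second identity gives
\[A_e(r_e-1)=-(q-q^*)+O(\delta_e),\qquad\text{where }A_e=\frac{2-\lambda^2-\lambda^2/r_e}{r_e}\to2(1-\lambda^2)>0.\]
If $e\notin\Gamma$, then $P(N,e)\to0$, and $r_e-1=O(\delta_e)$ because $r_e$ is bounded. The first identity now shows that $q-q^*=O(\sum_{e\ni N}P(N,e)\delta_e)$. By~\eqref{eq:poincare},
\begin{equation}\label{eq:q}
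(q-q^*)^2=O(\mathcal D).
\end{equation}

\medskip
{\bf(2)} We next show that, for all $x\in\Vo$,
\begin{equation}\label{eq:abD}
\hat\pi(x)\big((a(x)-a^*(x))^2+(b(x)-b^*(x))^2\big)=O(\mathcal D).
\end{equation}
By Lemma~\ref{lem:elliptic}(ii), it is enough to prove this with $(s,\theta)$ in place of $(a,b)$. If $x$ lies on no geodesic, then $\hat\pi(x)=O(\mathcal D)$ and there is nothing to prove. Otherwise $\sigma^*(x)=1$, and the bound for $s$ follows from~\eqref{eq:sigma}, \eqref{eq:poincare} and~\eqref{eq:q}.

Set $\psi=\theta-\theta^*$ on $\Vo$ and $\psi(F)=0$. The increment of $\psi$ along any edge $e$ is $O(\delta_e+|q-q^*|)$. For $e\notin\Gamma$, this holds because $\psi$ is bounded. For $e\in\Gamma$, it follows by inverting~\eqref{eq:cosh}, since the increment of $\theta^*$ along $e$ is not zero. Summing along the path of Lemma~\ref{lem:elliptic}(i), and using~\eqref{eq:poincare} and~\eqref{eq:q}, gives $\hat\pi(x)\psi(x)^2=O(\mathcal D)$.

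\medskip
{\bf(3)} Consider the symmetric bilinear form
\[Q(u,v)=\sum_{x\in V}\hat\pi(x)u(x)v(x)-\lambda\sum_{e=\{x,y\}}\hat w_e\big(u(x)v(y)+u(y)v(x)\big).\]
If $u(F)=0$, then~\eqref{eq:ab} gives $Q(u,b)=0$ and $Q(a,u)=2u(N)/b(N)$. Therefore
\[Q(a-a^*,b-b^*)=2\Big(1-\frac{b^*(N)}{b(N)}\Big)+Q(a^*,b^*),\]
and the left-hand side is $O(\mathcal D)$ by~\eqref{eq:abD}. Moreover,
\[Q(a^*,b^*)=\sum_{e=\{x,y\}}\hat w_e\big(a^*(x)b^*(x)+a^*(y)b^*(y)-2\alpha_e\big).\]
For $e\in\Gamma$, the bracket equals $q^*$ if $N\in e$, $-1$ if $F\in e$, and $0$ otherwise. Since $\hat\pi(N)=1/q$ and $\hat\pi(F)=1$, we get $Q(a^*,b^*)=q^*/q-1+O(\mathcal D)$. Altogether,
\[2\Big(1-\frac{b^*(N)}{b(N)}\Big)+\Big(\frac{q^*}q-1\Big)=O(\mathcal D).\]
The left-hand side equals $2(\mathcal L-\mathcal L^*)$, up to an error of order $(b(N)-b^*(N))^2+(q-q^*)^2$. This error is $O(\mathcal D)$ by~\eqref{eq:q} and~\eqref{eq:abD}, which proves~\eqref{eq:PL}.

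\medskip
{\bf(4)} By Lemma~\ref{lem:L} and~\eqref{eq:ode}, $\dot{\mathcal L}=\mathcal D+O(\mathrm e^{-\varepsilon t})$. By~\eqref{eq:PL}, the function $U=\mathcal L^*-\mathcal L$ thus satisfies $\dot U\leq-U/C+O(\mathrm e^{-\varepsilon t})$ for some $C>0$. Gr\"onwall's lemma gives $U(t)\leq C'\mathrm e^{-\varepsilon't}$ for some $C'>0$ and $\varepsilon'\in(0,\varepsilon)$, and hence
\[\int_t^\infty\mathcal D=U(t)+O(\mathrm e^{-\varepsilon t})=O(\mathrm e^{-\varepsilon't}).\]
Let $e\in\Gamma$. Since $\hat w_e(t)=\mathrm e^{-o(t)}$, \eqref{eq:poincare} and the Cauchy--Schwarz inequality give $\int_t^{t+1}|\rho_e-1|=O(\mathrm e^{-\varepsilon't/3})$. By~\eqref{eq:ode}, $\log w_e(t)-t$ converges to a finite limit. By Proposition~\ref{prop:ode}, $W_e(n)/n$ then converges to a limit $\chi_e\in(0,\infty)$.

Finally, $\hat w_e\to\chi_e$ for all $e$, so the flux converges to a unit flow $\varphi$ from $N$ to $F$ that vanishes outside $\Gamma$. If a geodesic crosses $e$ from $x$ to $y$, then $\varphi_e=\chi_e\tanh(\theta^*(y)-\theta^*(x))$. The last factor equals $\tanh\kappa_0=1-\lambda^2$ if $x=N$, equals $1$ if $y=F$, and equals $\tanh\kappa=\sqrt{1-\lambda^2}$ otherwise. \qed

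\section{Patient ants: proof of Theorem~\ref{th:patient}}\label{sec:patient}

We now take $\lambda=1$, and use standard facts on electrical networks (see~\cite[Chapter~2]{LP}). Let $v_n$ be the voltage of the unit current from $N$ to $F$ for the conductances ${\bf W}(n)$, with $v_n(F)=0$. It is harmonic at inner nodes and maximal at $N$, where $v_n(N)\geq1/(n+n_0)$. For $e=\{x,y\}$,
\begin{equation}\label{eq:volt}
\mathbb E_n[M_e(n+1)]=W_e(n)(v_n(x)+v_n(y))\qquad\text{and}\qquad|v_n(x)-v_n(y)|\leq1/W_e(n).
\end{equation}
Let $\Phi_n=\sum_{k<n}v_k$. We first show that, almost surely,
\begin{equation}\label{eq:prod}
\log W_e(n)-\Phi_n(x)-\Phi_n(y)\quad\text{converges.}
\end{equation}
Let $R$ be the larger of the effective resistances from $x$ to $F$ and from $y$ to $F$ at time $n$. From any starting point, an ant crosses $e$ on average at most $1+2W_e(n)R$ times. By the Markov property,
\[\mathbb E_n[M_e(n+1)^2]\leq C\,\mathbb P_n(M_e(n+1)\geq1)\,(1+W_e(n)R)^2.\]
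If the ant crosses $e$, then its trace joins $x$ and $y$ to $F$, so that $R\leq\sum_f\one\{M_f(n+1)\geq1\}/W_f(n)$ by Rayleigh's principle. Therefore
\[\sum_n\mathbb E\Big[\frac{M_e(n+1)^2}{W_e(n)^2}\Big]\leq C'\sum_{f\in E}\mathbb E\Big[\sum_n\frac{\one\{M_f(n+1)\geq1\}}{W_f(n)^2}\Big]<\infty,\]
and~\eqref{eq:prod} follows as in the first part of the proof of Proposition~\ref{prop:ode}.

We next claim that, for all $x\in\Vo$, $\Phi_n(x)-\Phi_n(N)$ converges and $\liminf nv_n(x)>0$. This is true for $x=N$. Assume that it holds for $x$, and let $e=\{x,y\}$ with $y$ inner. Since $\Phi_n$ is maximal at $N$,~\eqref{eq:prod} shows that $P(y,e)$ is bounded away from zero. By harmonicity, $v_n(y)\geq P(y,e)v_n(x)$, and so $\liminf nv_n(y)>0$. As $\Phi_n(x)\geq\log n-O(1)$,~\eqref{eq:prod} now gives $W_e(n)\geq n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$. By~\eqref{eq:volt}, $\Phi_n(x)-\Phi_n(y)$ converges. The claim follows because $\Vo$ is connected.

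Summing the weights of the edges at $F$, and using~\eqref{eq:prod} with $\Phi_n(F)=0$, we see that $(n+n_0)\mathrm e^{-\Phi_n(N)}$ has a positive finite limit. Hence $\Phi_n(x)-\log n$ converges for all $x\in\Vo$, and the theorem follows from~\eqref{eq:prod}. \qed

\end{document}
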